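\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,geometry,titlesec,hyperref}
\titleformat{\subsection}[runin]{\normalfont\bfseries}{}{0em}{}[.]
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}[lemma]{Claim}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\vep}{\varepsilon}
\newcommand{\dist}{\mathrm{dist}}
\allowdisplaybreaks
\title{A Second-Order Inequality for Walks and the\\ Communication Complexity of Hamming Distance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Suppose that two players must decide, with error probability $\vep$, whether their $n$-bit strings are at Hamming distance at most $k$ or at least $k+g$. For all $1\le g\le k\le n/2$ and $\vep\le 1/3$, we determine the randomized communication complexity of this problem up to an absolute constant factor. For constant error and $g=1$ it is $\Theta(k\log(1+\min\{k,n/k\}))$, which was open for $\sqrt n\ll k\ll n$. The proof rests on a new inequality for weighted walk counts $m_t$,
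\[
\frac{m_t}{m_{t+2}}-\frac{m_{t-2}}{m_t}\le\frac{17}{t\,m_t^{2/t}},
\]
which is sharp apart from the constant $17$.
\end{abstract}

\section{Introduction}

Let Alice hold $x\in\{0,1\}^n$ and let Bob hold $y\in\{0,1\}^n$. Using shared random bits, they must accept if the Hamming distance $\dist(x,y)$ is at most $k$ and reject if it is at least $k+g$. On each such input they may err with probability $\vep$. We write $R_\vep(n,k,g)$ for the least number of bits they need to exchange in the worst case, with no limit on the number of rounds. The case $g=1$ is the \textit{$k$-Hamming distance problem}, and the case $k=n/2$, $g=\sqrt n$ is the \textit{gap-Hamming problem}.

\medskip

Lower bounds for Hamming distance go back to Pang and El Gamal \cite{PE} in 1986. Huang, Shi, Zhang and Zhu \cite{HSZZ} showed that $R_{1/3}(n,k,1)$ is $\Omega(k)$ and $O(k\log k)$. Chakrabarti and Regev \cite{CR} proved that $R_{1/3}(n,n/2,g)=\Theta(\min\{n,n^2/g^2\})$, and other proofs were given in \cite{Vi,Sh,HLPS,SY}. Blais, Brody and Ghazi \cite{BBG} studied the information complexity of the case $g=1$. They gave a lower bound that is optimal for $\vep<k/n$, and a conditional lower bound that is optimal in all regimes. Sa\u{g}lam \cite{Sa} then proved that $R_\vep(n,k,1)=\Omega(k\log(k/\vep))$ whenever $k^2\le\vep n$.

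\medskip

Even for constant error, these results leave two ranges open. If $g=1$ and $\sqrt n\ll k\ll n$, they place the complexity between $k+\sqrt n\log n$ and $k\log(n/k)$. If $1\ll g\ll\sqrt k$ and $n\ge k^2$, they place it between $k+(k/g)\log k$ and $k\log k$. We close both gaps, and we also find the dependence on the error.

\begin{definition}\label{def:rho}
For integers $1\le g\le k\le n/2$ and for $0<\vep\le1/3$, let
\[
\rho=\min\left\{\frac nk,\ \frac kg\left(\vep^{-1/g}-1\right)\right\}.
\]
\end{definition}

\begin{theorem}\label{main}
For all $1\le g\le k\le n/2$ and $0<\vep\le 1/3$,
\[
R_\vep(n,k,g)=\Theta\Big(k\log(1+\rho)+\min\{n,\log(1/\vep)\}\Big),
\]
where the implied constants are absolute.
\end{theorem}

In the protocols that attain this bound, Alice sends one message and Bob announces the answer. So interaction never saves more than a constant factor. For $\rho=O(1)$ and constant error, Theorem \ref{main} follows from \cite{CR}, although our proof does not use that result. Its main new content is the lower bound for large $\rho$.

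\begin{corollary}
For all $1\le k\le n/2$ and $0<\vep\le1/3$,
\[
R_\vep(n,k,1)=\Theta\Big(k\log\min\{n/k,\ k/\vep\}+\min\{n,\log(1/\vep)\}\Big).
\]
For $1\le g\le\sqrt k$ we have $R_{1/3}(n,k,g)=\Theta\big(k\log(1+\min\{n/k,\ k/g^2\})\big)$.
\end{corollary}

The lower bound comes from counting walks. Let $S$ be a symmetric matrix with non-negative entries, indexed by a finite set $\Omega$. Let $u,v\in\mathbb R^\Omega$ be non-negative vectors of Euclidean norm $1$, and put
\[
m_t=\langle v,S^tu\rangle .
\]
If $S$ is the adjacency matrix of a graph and $u,v$ are constant, then $m_t$ is the number of walks of length $t$ divided by the number of vertices. Sa\u{g}lam \cite{Sa} proved that $m_{t+2}\ge m_t^{1+2/t}$, which settled a conjecture of Erd\H{o}s and Simonovits \cite{ES}. Blekherman and Raymond \cite{BR} found a short entropy proof for graphs, building on Kopparty and Rossman \cite{KR}. Wilson \cite{W} recently characterized all inequalities between two products of walk counts with the same number of factors and the same total length. His proof folds walks of different lengths onto copies of a single walk, and compares entropies edge by edge.

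\medskip

Wilson's criterion shows that $m_{t-2}m_{t+2}\ge m_t^2$ is false for odd $t$, even in graphs. We bound the amount by which it can fail.

\begin{theorem}\label{walks}
Let $S,u,v$ be as above, let $t\ge2$, and suppose that $m_t>0$. Then $m_{t+2}>0$ and
\[
\frac{m_t}{m_{t+2}}-\frac{m_{t-2}}{m_t}\le\frac{17}{t\,m_t^{2/t}} .
\]
\end{theorem}

The constant $17$ cannot be replaced by a number below $1$. As in \cite{Sa}, take a path with $t$ edges and let $u,v$ be the indicators of its two ends. Then $m_{t-2}=0$, $m_t=1$ and $m_{t+2}=t$.

\medskip

The closest earlier result is the main inequality of \cite{Sa}. Write $r=m_{t+2}/m_t^{1+2/t}$. Sa\u{g}lam proved that for every $\eta>0$ there is a $\delta>0$ such that either $r\ge t^{1-\eta}$ or $m_{t-2}m_{t+2}\ge\delta m_t^2$. Theorem \ref{walks} says that $m_{t-2}m_{t+2}\ge(1-17r/t)m_t^2$. This goes further in two ways.
\begin{enumerate}
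\item It removes $\eta$: either $r\ge t/34$ or $m_{t-2}m_{t+2}\ge m_t^2/2$.
\item The factor $1-17r/t$ approaches $1$ at the optimal rate. We can therefore multiply the inequality over many consecutive values of $t$, which is what both open ranges require.
\end{enumerate}

\subsection{Organization} Section \ref{sec:not} fixes notation. In Section \ref{sec:first} we describe a rearrangement of walks and use it to reprove $m_{t+2}\ge m_t^{1+2/t}$ by entropy. In Section \ref{sec:second} we prove Theorem \ref{walks} by keeping track of what that proof discards. In Section \ref{sec:lower} we deduce the lower bound in Theorem \ref{main}, and in Section \ref{sec:upper} we give protocols that match it.

\section{Notation and Entropy}\label{sec:not}

\subsection{Notation} Logarithms are natural, $z_+=\max\{z,0\}$, and $L=\log(1/\vep)>1$. Products, quotients and powers of vectors are taken coordinatewise. All implied constants are absolute.

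We assume that the output of a protocol is determined by its transcript and the shared random bits. In particular $R_\vep(n,k,g)\ge1$. Once the random bits are fixed, a $c$-bit protocol partitions the inputs into at most $2^c$ rectangles $U\times V$, and its output is constant on each.

\subsection{Entropy} We write $H[X]$ for the Shannon entropy of $X$ and $H[X\mid Y]$ for conditional entropy. We need two standard facts.

\begin{proposition}
Let $X,Y$ be $\Omega$-valued random variables and let $w:\Omega\to(0,\infty)$.
\begin{enumerate}
\item {\rm [Gibbs' inequality]} $H[X]+\E\log w(X)\le\log\sum_xw(x)$, with equality when the law of $X$ is proportional to $w$.
\item {\rm [Chain rule]} $H[X]+H[Y\mid X]=H[Y]+H[X\mid Y]$.
\end{enumerate}
\end{proposition}

\section{A First-Order Inequality}\label{sec:first}

This section proves the following result of Sa\u{g}lam \cite{Sa}. We include a proof because Theorem \ref{walks} is obtained by refining it.

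\begin{lemma}\label{first}
For $t\ge2$ we have $m_{t+2}\ge m_t^{1+2/t}$.
\end{lemma}

Lemma \ref{first} is preserved under limits of $S,u,v$. So is Theorem \ref{walks}, when it is written as
\begin{equation}\label{closed}
m_t^2\le m_{t+2}\Big(m_{t-2}+\frac{17}{t}m_t^{1-2/t}\Big).
\end{equation}
In proving these two statements we may therefore assume that all entries of $S,u,v$ are positive.

\begin{definition}
For $t\ge0$, let
\[
f_t=S^tu,\qquad q_t=\frac{f_t}{f_{t+2}},\qquad p_{t+1}(x,y)=\frac{S(x,y)f_t(y)}{f_{t+1}(x)} .
\]
We also set $q_{-1}=0$.
\end{definition}

Thus $f_t(x)$ is the total weight of the walks of length $t$ that end at $x$. The probability distribution $p_{t+1}(x,\cdot)$ is the law of the next-to-last vertex of a random walk of length $t+1$ that ends at $x$. Directly from the definitions,
\begin{equation}\label{harm}
\sum_y\frac{p_{t+1}(x,y)}{q_t(y)}=\frac{f_{t+3}(x)}{f_{t+1}(x)}=\frac1{q_{t+1}(x)} .
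\end{equation}

The basic move is the following, which resembles the rearrangement in \cite{W}. Take two walks of length $t+1$ that end at $x$, and let $yx$ be the last edge of the first. Remove this edge from the first walk and append it, reversed, to the second. We obtain walks of lengths $t$ and $t+2$ that end at $y$ and together use the same edges. In terms of weights, the symmetry of $S$ gives
\begin{equation}\label{fold}
f_{t+1}(x)^2\,p_{t+1}(x,y)=S(x,y)f_{t+1}(x)f_t(y)=f_t(y)f_{t+2}(y)\,p_{t+2}(y,x).
\end{equation}

\begin{lemma}\label{entropy}
For every $t\ge0$ and every $\Omega$-valued random variable $X$,
\[
H[X]+\E\big[2\log f_t(X)+t\log q_t(X)\big]\le0 .
\]
Consequently $\sum_xf_t(x)^2q_t(x)^t\le1$.
\end{lemma}

\begin{proof}
For $t=0$ this is Gibbs' inequality, since $\sum_xu(x)^2=1$. To pass from $t$ to $t+1$, sample $Y$ from $p_{t+1}(X,\cdot)$. We cross the edge $XY$ once in each direction. Gibbs' inequality, conditioned first on $X$ and then on $Y$, gives
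\begin{align*}
H[Y\mid X]+\E\log\big(S(X,Y)f_t(Y)\big)&=\E\log f_{t+1}(X),\\
H[X\mid Y]+\E\log\big(S(X,Y)f_{t+1}(X)\big)&\le\E\log f_{t+2}(Y).
\end{align*}
Subtracting the first line from the second and using the chain rule, we get
\[
H[X]+2\E\log f_{t+1}(X)\le H[Y]+\E\big[2\log f_t(Y)-\log q_t(Y)\big].
\]
By \eqref{harm} and Jensen's inequality, $\E\log q_{t+1}(X)\le\E\log q_t(Y)$. Add $t+1$ times this inequality to the last display, and apply the inductive hypothesis to $Y$. This proves the first statement. For the second, give $X$ the law proportional to $f_t^2q_t^t$.
\end{proof}

The next lemma brings in the vector $v$.

\begin{lemma}\label{transfer}
Let $t\ge2$. Then $m_t^2/m_{t+2}\le\langle v,f_tq_t\rangle$, and every $F:\Omega\to[0,\infty)$ satisfies
\[
\langle v,f_tF\rangle\le m_t^{1-2/t}\Big(\sum_xf_t(x)^2F(x)^t\Big)^{1/t}.
\]
\end{lemma}

\begin{proof}
Cauchy--Schwarz gives $\langle v,f_t\rangle^2\le\langle v,f_t^2/f_{t+2}\rangle\langle v,f_{t+2}\rangle$, which is the first statement. For the second, write $vf_tF=(vf_t)^{1-2/t}(v^2)^{1/t}(f_t^2F^t)^{1/t}$ and apply H\"older's inequality.
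\end{proof}

\begin{proof}[Proof of Lemma \ref{first}]
Take $F=q_t$ in Lemma \ref{transfer}. By Lemma \ref{entropy} we obtain $m_t^2/m_{t+2}\le m_t^{1-2/t}$.
\end{proof}

\section{A Second-Order Inequality}\label{sec:second}

In this section we prove Theorem \ref{walks}. The aim is an analogue of Lemma \ref{entropy} in which $q_t$ is replaced by the difference $q_t-q_{t-2}$. The proof of Lemma \ref{entropy} ignored the fact that the harmonic mean in \eqref{harm} is smaller than the corresponding arithmetic mean. We now keep this deficit. We spend half of it in the step where it arises, and carry the other half to the next step, where the same edge is crossed in the opposite direction. The two halves together control $(q_{t+1}-q_{t-1})^2$.

The quantity $\Phi_t$ below is modeled on the integral maximum principle for the heat equation \cite{Gr}, and the gain of a factor $1/t$ from a square term is in the spirit of Li and Yau \cite{LY}. No result from those papers is used.

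\begin{definition}
For $t\ge1$, let $\kappa_t=q_t-q_{t-2}$, and let
\[
D_t(x)=\sum_yp_t(x,y)\frac{(q_{t-1}(y)-q_t(x))^2}{q_{t-1}(y)},\qquad
K_t=\Big(\kappa_t+\frac{D_t}2\Big)_+,\qquad
\Phi_t=\sum_xf_t(x)^2K_t(x)^t .
\]
\end{definition}

\begin{lemma}\label{identities}
For $t\ge1$ and all $x,y\in\Omega$,
\begin{align}
\sum_zp_t(x,z)q_{t-1}(z)&=q_t(x)+D_t(x),\label{id1}\\
\sum_zp_{t+1}(x,z)\kappa_t(z)&\ge\kappa_{t+1}(x)+D_{t+1}(x),\label{id2}\\
\sum_zp_{t+2}(y,z)\big(q_t(y)-q_{t-1}(z)\big)^2&=q_t(y)D_t(y).\label{id3}
\end{align}
\end{lemma}

\begin{proof}
For \eqref{id1}, expand the square in the definition of $D_t$ and use \eqref{harm}.

If $t\ge2$, then $\sum_zp_{t+1}(x,z)q_{t-2}(z)=f_{t-1}(x)/f_{t+1}(x)=q_{t-1}(x)$. If $t=1$, this sum is $0$, which is at most $q_0(x)$. Subtracting it from \eqref{id1} at time $t+1$ gives \eqref{id2}.

Finally, \eqref{id3} holds because
\[
\frac{p_t(y,z)}{q_{t-1}(z)}=\frac{S(y,z)f_{t+1}(z)}{f_t(y)}=\frac{p_{t+2}(y,z)}{q_t(y)} .\qedhere
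\]
\end{proof}

\begin{lemma}\label{step}
For $t\ge1$ we have $\Phi_{t+1}\le\dfrac{6}{t+1}\Phi_t$.
\end{lemma}

\begin{proof}
For a pair $(x,y)$, abbreviate
\[
A=q_t(y),\qquad \ell=\kappa_t(y),\qquad B=q_{t+1}(x),\qquad C=q_{t-1}(x).
\]
Note that $\ell\le A$. Define
\[
W(x,y)=\begin{cases}A\ell^t+\frac t2\,\ell^{t-1}(A-C)^2&\text{if }\ell>0,\\0&\text{otherwise.}\end{cases}
\]
We average $W$ against the two sides of \eqref{fold}.

\begin{claim}\label{claim1}
For every $y$ we have $\sum_xp_{t+2}(y,x)W(x,y)\le q_t(y)K_t(y)^t$.
\end{claim}

\begin{proof}
We may assume $\ell>0$. By \eqref{id3}, the left side equals $A\big(\ell^t+t\ell^{t-1}D_t(y)/2\big)$. This is at most $A(\ell+D_t(y)/2)^t$.
\end{proof}

\begin{claim}\label{claim2}
For every $x$ we have $\sum_yp_{t+1}(x,y)W(x,y)\ge\frac{t+1}6K_{t+1}(x)^{t+1}$.
\end{claim}

\begin{proof}
Fix $x$, and let $\E$ denote the average over $y$ with law $p_{t+1}(x,\cdot)$. We may assume that $K:=K_{t+1}(x)>0$. Define $\theta\ge0$ by $D_{t+1}(x)=2\theta K$. By the definition of $K$ and by \eqref{id2},
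\[
B-C=(1-\theta)K,\qquad \E\ell\ge(1+\theta)K .
\]
Since $A\ge\ell$, we have $W\ge\ell_+^{t+1}$. Jensen's inequality gives
\[
\E W\ge(1+\theta)^{t+1}K^{t+1}\ge\big(1+(t+1)\theta\big)K^{t+1}.
\]
This proves the claim if $t=1$ or $\theta\ge1/6$.

Now suppose that $t\ge2$ and $\theta<1/6$. Let
\[
\sigma=\frac{(A-B)^2}{2A},\qquad z=\ell-\sigma .
\]
Then $\E\sigma=D_{t+1}(x)/2=\theta K$, and so $\E z\ge K$. Whenever $z>0$ we have $A\ge\ell\ge z$ and $\ell^t\ge z^t+tz^{t-1}\sigma$. In that case
\[
W\ge z^{t+1}+\frac t2z^{t-1}\big((A-B)^2+(A-C)^2\big)\ge z^{t+1}+\frac t4z^{t-1}(B-C)^2 .
\]
Hence $W\ge z_+^{t+1}+\frac t4(B-C)^2z_+^{t-1}$ for every $y$. As $t\ge2$, the right side is a convex non-decreasing function of $z$. Jensen's inequality now gives
\[
\E W\ge\Big(1+\frac t4(1-\theta)^2\Big)K^{t+1}\ge\Big(1+\frac{25t}{144}\Big)K^{t+1}\ge\frac{t+1}6K^{t+1}.\qedhere
\]
\end{proof}

Using Claim \ref{claim2}, then \eqref{fold}, and then Claim \ref{claim1}, we obtain
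\[
\frac{t+1}6\Phi_{t+1}\le\sum_{x,y}S(x,y)f_{t+1}(x)f_t(y)W(x,y)\le\sum_yf_t(y)f_{t+2}(y)q_t(y)K_t(y)^t=\Phi_t .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{walks}]
We have $K_1\le q_1+D_1$. So \eqref{id1} and \eqref{fold} give
\[
\Phi_1\le\sum_{x,y}f_1(x)^2p_1(x,y)q_0(y)=\sum_yf_0(y)f_2(y)q_0(y)=1 .
\]
By Lemma \ref{step}, $\Phi_t\le6^{t-1}/t!\le(6e/t)^t\le(17/t)^t$. For $t\ge2$ we have $m_{t-2}=\langle v,f_tq_{t-2}\rangle$. Lemma \ref{transfer} with $F=K_t$ therefore gives
\[
\frac{m_t^2}{m_{t+2}}-m_{t-2}\le\langle v,f_t\kappa_t\rangle\le\langle v,f_tK_t\rangle\le\frac{17}t\,m_t^{1-2/t}.
\]
This is \eqref{closed}.
\end{proof}

We will use Theorem \ref{walks} in the following form. It says that the sequence $m_j$ has a narrow peak at $t$ only if $m_t$ is very small. The entries of $S,u,v$ are again allowed to be zero.

\begin{lemma}\label{peak}
Suppose that $0<m_t\le1$ and that $h$ is even with $2\le h\le t/2$. Let $\delta=34/(t\,m_t^{4/t})$. Then
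\[
\max\{m_{t-h},m_{t+h}\}\ge(1+h\delta)^{-h}m_t .
\]
\end{lemma}

\begin{proof}
Choose $j\in\{t-h,t-h+2,\dots,t+h\}$ with $m_j$ maximal. If $j=t\pm h$ we are done. Otherwise $m_{j-2}/m_j\le1$. For $s=j,j+2,\dots$, Lemma \ref{first} gives
\[
m_s^{2/s}\ge m_j^{2/j}\ge m_t^{2/j}\ge m_t^{4/t}.
\]
Since $s\ge t/2$, Theorem \ref{walks} shows that $m_s/m_{s+2}\le m_{s-2}/m_s+\delta$. There are at most $h$ values $s=j,j+2,\dots,t+h-2$, so each of them satisfies $m_s/m_{s+2}\le1+h\delta$. Multiplying these inequalities gives $m_t\le m_j\le(1+h\delta)^hm_{t+h}$.
\end{proof}

\section{A Lower Bound for Protocols}\label{sec:lower}

In this section we prove the lower bound in Theorem \ref{main}. As in Sa\u{g}lam \cite{Sa}, we let $y$ be the endpoint of a random walk started at $x$, and we compare three lengths of the walk on one rectangle. The use of three distributions goes back to \cite{CR,Sh}. The difference here is that the three lengths are far apart, so the walk may flip the same coordinate many times.

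\subsection{The Walk on the Cube} Let $N\ge2$. The simple random walk on $\{0,1\}^N$ flips one uniformly random coordinate at each step. Let $\Delta_j$ be its distance from the starting point after $j$ steps, and let $a_j=\E\Delta_j\le j$.

\begin{lemma}\label{cube}
The following hold.
\begin{enumerate}
\item The sequence $a_j$ is non-decreasing, and $a_{j+1}-a_j\ge1/2$ for $j\le N/4$.
\item For $j\ge1$ and $s>0$ we have $P(|\Delta_j-a_j|\ge s)\le2(1+sN/j^2)^{-s/4}$.
\item For every $j$, the variable $\Delta_{j+2}$ stochastically dominates $\Delta_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
The chain $\Delta_i$ moves down by $1$ with probability $\Delta_i/N$, and otherwise moves up by $1$. Put $\alpha=1-2/N$. Then $\E[\Delta_{i+1}\mid\Delta_i]=\alpha\Delta_i+1$. Hence $a_{j+1}-a_j=\alpha^j\ge(1-2j/N)_+$, which gives part 1.

For part 2 we use Freedman's inequality \cite{Fr}. It states that a sum of martingale differences, each at most $1$ in absolute value and with conditional variances summing to at most $b$, is at least $a>0$ with probability at most $e^a(b/(a+b))^{a+b}$. This bound is at most $(1+a/b)^{-a/2}$, because $\log(1+z)\ge2z/(2+z)$ for $z\ge0$. Let $\xi_i=\Delta_{i+1}-\alpha\Delta_i-1$. Then
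\[
\frac{\Delta_j-a_j}2=\sum_{i=0}^{j-1}\alpha^{j-1-i}\,\frac{\xi_i}2 .
\]
The terms are martingale differences bounded by $1$, and the $i$th has conditional variance at most $\Delta_i/N\le i/N$. Apply the inequality to both tails with $a=s/2$ and $b=j^2/(2N)$.

For part 3, start one copy of the chain at $0$ and another at $\Delta_2\in\{0,2\}$. Run them independently until they meet, and together afterwards. Their difference is even and changes by at most $2$ in each step, so it never becomes negative.
\end{proof}

\subsection{The Main Case} Fix the integer $\tau_0=35^{2000}$. We make no attempt to optimize constants.

\begin{lemma}\label{core}
Let $N,t,\gamma$ be positive integers, let $\tau\ge\tau_0$ be real, and let $0<\vep\le1/3$. Suppose that
\begin{equation}\label{hyp}
N\ge\tau t,\qquad t\ge\tau_0\gamma,\qquad \gamma\log(1+\tau\gamma/t)\le3L .
\end{equation}
Suppose also that for every integer $0\le r\le2t$, some $c$-bit protocol on $\{0,1\}^N$ distinguishes distance at most $r$ from distance at least $r+\gamma$ with error $\vep$. Then $c=\Omega(t\log\tau)$.
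\end{lemma}

\begin{proof}
Let $\lambda(h)=h\log(1+\tau h/t)$. This function is increasing, and $\lambda(bh)\le b^2\lambda(h)$ for $b\ge1$. Let $h$ be the least even integer such that $h\ge16\gamma$ and $\lambda(h)\ge10^4$. By \eqref{hyp}, the largest even integer not exceeding $t/2$ has both properties, so $h\le t/2$.

Write $\lambda=\lambda(h)$. If $h=16\gamma$, then $\lambda\le256\lambda(\gamma)\le768L$. Otherwise $\lambda\le4\lambda(h-2)<4\cdot10^4$. In both cases $\lambda=O(L)$.

\medskip

Let $\mu_j$ be the law of $(x,y)$, where $x$ is uniform on $\{0,1\}^N$ and $y$ is reached from $x$ by $j$ steps of the walk. For $j\in\{t-h,t,t+h\}$ we have $j\le3t/2$, so Lemma \ref{cube} gives
\[
P\big(|\Delta_j-a_j|\ge h/8\big)\le2\Big(1+\frac{\tau h}{18t}\Big)^{-h/32}\le2e^{-\lambda/576}=:\eta .
\]
The same lemma shows that $a_t-a_{t-h}$ and $a_{t+h}-a_t$ are at least $h/2$. Define
\[
r_1=\lceil a_{t-h}+h/8\rceil,\qquad r_2=\lceil a_t+h/8\rceil .
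\]
Both are at most $2t$. Since $1+\gamma\le h/8$, we have $r_1+\gamma\le a_t-h/4$ and $r_2+\gamma\le a_{t+h}-h/4$.

Since $\log(1/\eta)=O(L)$, a majority vote over $O(1)$ repetitions reduces the error of the given protocols to $\eta$. Run the resulting protocols for $r_1$ and $r_2$. Accept if the first reports a large distance and the second reports a small one. This uses $c'=O(c)$ bits. It accepts with probability at least $1-3\eta$ under $\mu_t$, and with probability at most $2\eta$ under each of $\mu_{t-h}$ and $\mu_{t+h}$.

\medskip

Consider the signed measure
\[
\nu=\mu_t-\frac1{16\eta}(\mu_{t-h}+\mu_{t+h}).
\]
The expected $\nu$-measure of the set of accepted inputs is at least $1-3\eta-1/4\ge1/2$. So for some choice of the random bits, some accepting rectangle $U\times V$ has $\nu(U\times V)\ge2^{-c'-1}$.

Let $S$ be the transition matrix of the walk, and let $u=1_U/\sqrt{|U|}$ and $v=1_V/\sqrt{|V|}$. Then
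\[
\mu_j(U\times V)=2^{-N}\sqrt{|U||V|}\;m_j ,
\]
and $m_j\le1$ because $S$ has operator norm $1$. It follows that
\[
2^{-c'-1}\le m_t\le1,\qquad m_{t\pm h}\le16\eta\,m_t\le e^{-\lambda/1000}m_t ,
\]
where the last step uses $\lambda\ge10^4$. With $\delta$ as in Lemma \ref{peak}, we conclude that $(1+h\delta)^h\ge e^{\lambda/1000}$. Since $z\mapsto(1+\tau z)^{1/1000}$ is concave and $h/t\le1$, this gives
\[
1+h\delta\ge\Big(1+\frac{\tau h}t\Big)^{1/1000}\ge1+\frac ht\Big((1+\tau)^{1/1000}-1\Big).
\]
Hence $35\,m_t^{-4/t}\ge t\delta+1\ge\tau^{1/1000}$. As $\tau\ge\tau_0$, we get $m_t^{-4/t}\ge\tau^{1/2000}$. Therefore $(c'+1)\log2\ge(t\log\tau)/8000$, and the lemma follows.
\end{proof}

\subsection{The Remaining Cases} We now reduce all other parameters to Lemma \ref{core} and to the following lemma, which supplies the second term in Theorem \ref{main}.

\begin{lemma}\label{equality}
For $1\le g\le k\le n/2$ we have $R_\vep(n,k,g)=\Omega(\min\{n,L\})$.
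\end{lemma}

\begin{proof}
We first show that for some $m\ge n/2$, our protocol distinguishes $x=y$ from $\dist(x,y)\ge m/2$ on $\{0,1\}^m$. If $k<n/4$, take $m=2\lfloor n/2\rfloor\ge4k$ and pad both strings with zeros. If $k\ge n/4$, take $m=2k$, complement Bob's string, and then pad with zeros. In this case equal strings move to distance $2k\ge k+g$, and strings at distance at least $k$ move to distance at most $k$.

Let $\ell=\min\{m,\lfloor L/2\rfloor\}$. Since $R_\vep(n,k,g)\ge1$, we may assume that $\ell$ is large. Split the $m$ coordinates into $\ell$ non-empty blocks of size at most $2m/\ell$. Consider only strings that are constant on each block, and identify them with $\{0,1\}^\ell$. As $4^\ell\vep<1$, some choice of the random bits makes no error on these strings.

Group the strings $x$ by the transcript on input $(x,x)$. If $x$ and $y$ lie in one group, then $(x,y)$ has that same transcript. So $x$ and $y$ agree in more than $m/2$ coordinates, and hence on more than $\ell/4$ blocks. Each group therefore has diameter less than $3\ell/4$ in $\{0,1\}^\ell$.

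Kleitman \cite{Kl} proved that a subset of $\{0,1\}^\ell$ of diameter at most $2s<\ell$ has at most $\sum_{i\le s}\binom\ell i$ elements. Taking $s=\lceil3\ell/8\rceil$, we see that there are $2^{\Omega(\ell)}$ groups. So the protocol uses $\Omega(\ell)$ bits.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{main}]
Write $R=R_\vep(n,k,g)$. By Lemma \ref{equality}, it remains to show that $R=\Omega(k\log(1+\rho))$. Definition \ref{def:rho} gives
\begin{equation}\label{rhofacts}
\rho k\le n,\qquad g\log(1+\rho g/k)\le L .
\end{equation}
Suppose that $w,N,t,\gamma$ are positive integers with
\begin{equation}\label{embed}
wN\le n-k,\qquad 2tw\le k,\qquad w\gamma\ge g .
\end{equation}
Then the protocols required by Lemma \ref{core} exist with $c=R$. Indeed, given $r\le2t$, the players repeat each coordinate $w$ times, append $k-wr$ coordinates in which they differ, and pad with zeros to length $n$. Distance at most $r$ becomes distance at most $k$, and distance at least $r+\gamma$ becomes distance at least $k+g$.

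Let $\tau_1=8\tau_0^3$. We consider three cases.

\medskip

\textit{Case 1: $g>k/\tau_1$.} Here $1+\rho\le1+\tau_1(e^{L/g}-1)\le e^{\tau_1L/g}$, so $k\log(1+\rho)\le\tau_1^2L$. Also $k\log(1+\rho)\le k\rho\le n$. The bound follows from Lemma \ref{equality}.

\medskip

\textit{Case 2: $g\le k/\tau_1$ and $\rho\ge\tau_0$.} Take
\[
w=1,\qquad N=n-k,\qquad t=\lfloor k/2\rfloor,\qquad\gamma=g,\qquad\tau=\rho .
\]
Then \eqref{embed} holds, and $t\ge k/3\ge\tau_0g$. By \eqref{rhofacts}, we have $N\ge n/2\ge\rho t$ and $g\log(1+\rho g/t)\le3g\log(1+\rho g/k)\le3L$. So \eqref{hyp} holds, and Lemma \ref{core} gives $R=\Omega(k\log\rho)$.

\medskip

\textit{Case 3: $g\le k/\tau_1$ and $\rho<\tau_0$.} Let $T=\min\{k,k^2L/g^2\}$. If $T=k$, then $k\rho\le\tau_0T$. If $T<k$, then $L<g$, so $e^{L/g}-1\le2L/g$ and $k\rho\le2T$. It therefore suffices to show that $R=\Omega(T)$, and we may assume that $T\ge2\tau_0\tau_1$. Take
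\[
t=\lfloor T/\tau_1\rfloor,\qquad N=\tau_0t,\qquad w=\lfloor k/N\rfloor,\qquad\gamma=\lceil g/w\rceil,\qquad\tau=\tau_0 .
\]
Then $t\ge2\tau_0$ and $N\le k$, and \eqref{embed} holds. Since $w\ge k/(2N)$, we have $\gamma\le1+2\tau_0tg/k$. It follows that $\tau_0\gamma\le\tau_0+2\tau_0^2t/\tau_1\le t$ and that
\[
\gamma\log\Big(1+\frac{\tau_0\gamma}t\Big)\le\frac{\tau_0\gamma^2}t\le\frac{2\tau_0}t+\frac{\tau_1tg^2}{k^2}\le1+L\le3L .
\]
So \eqref{hyp} holds, and Lemma \ref{core} gives $R=\Omega(t)=\Omega(T)$.
\end{proof}

\section{A Matching Protocol}\label{sec:upper}

In this section we prove the upper bound in Theorem \ref{main}. The ingredients are known: hashing coordinates into buckets, as in \cite{HSZZ}, and sparse random parities, as in \cite{KOR}. To get the right number of buckets, we allow collisions and control only their fluctuation.

\begin{lemma}\label{ball}
Let $1\le r\le N$. There is a protocol on $\{0,1\}^N$ that decides whether $\dist(x,y)\le r$, has error at most $\vep/2$, and uses $O(r\log(eN/r)+L)$ bits.
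\end{lemma}

\begin{proof}
Alice sends the inner products modulo $2$ of $x$ with $b$ shared uniformly random vectors. Bob accepts if some string within distance $r$ of $y$ has the same inner products. He always accepts when $\dist(x,y)\le r$. Otherwise he accepts with probability at most $(eN/r)^r2^{-b}$, which is at most $\vep/2$ for some $b=O(r\log(eN/r)+L)$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{main}]
Alice can always send her whole string, so it suffices to give a protocol with $O(k\log(1+\rho)+L)$ bits. If $\rho=n/k$, use Lemma \ref{ball} with $N=n$ and $r=k$. From now on assume that $\rho<n/k$, so that
\begin{equation}\label{rhoeq}
(1+\rho g/k)^g=1/\vep .
\end{equation}

Suppose first that $\rho\ge1$. Let $N=k\lceil45(1+\rho)^{60}\rceil$. The players assign each coordinate independently to one of $N$ uniformly random buckets, and replace their strings by the $N$ bucket parities. If $\dist(x,y)=j$, then the distance between the new strings is distributed as $\Delta_j$.

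By convexity, $1+(g/k)(1+\rho)^{60}\ge(1+\rho g/k)^{60}$. So for $j\le3k$, Lemma \ref{cube} and \eqref{rhoeq} give
\[
P\big(|\Delta_j-a_j|\ge g/5\big)\le2\Big(1+\frac gk(1+\rho)^{60}\Big)^{-g/20}\le2\vep^3 .
\]
Let $a=(a_k+a_{k+g})/2$. By part 1 of Lemma \ref{cube}, we have $a_k+g/4\le a\le a_{k+g}-g/4$. By part 3, if $j\le k$ then $\Delta_j$ is dominated by $\Delta_k$ or $\Delta_{k-1}$. Likewise, if $j\ge k+g$ then $\Delta_j$ dominates $\Delta_{k+g}$ or $\Delta_{k+g+1}$. Hence, except with probability $2\vep^3$, the new distance is at most $a$ in the first case and greater than $a$ in the second.

The players now apply Lemma \ref{ball} with $r=\lfloor a\rfloor$, which satisfies $1\le r\le2k$. The total error is at most $2\vep^3+\vep/2\le\vep$, and the cost is $O(k\log(1+\rho)+L)$.

\medskip

Finally, suppose that $\rho<1$. Then $k\log(1+\rho)\ge k\rho/2\ge k^2L/(2g^2)$. Choose a random set of coordinates by including each one independently with probability $1/(4k)$. If $\dist(x,y)=j$, the parities of $x$ and $y$ on this set differ with probability
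\[
\frac12\left(1-\Big(1-\frac1{2k}\Big)^j\right).
\]
This is increasing in $j$, and its values at $j=k$ and $j=k+g$ differ by at least $g/(16k)$. By Hoeffding's inequality, $O(k^2L/g^2)$ independent parities sent by Alice distinguish the two cases with error at most $\vep$.
\end{proof}

\end{document}
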